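\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Habs}{\cH_{\mathrm{abs}}}
\newcommand{\Hres}{\cH_{\mathrm{res}}}
\newcommand{\cl}{\overline}
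\newcommand{\wh}{\widehat}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\BIC}{\mathrm{BIC}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\title{A product formula for the classes of strata of exact differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closure of a stratum of exact differentials in the moduli space of multi-scale differentials is known to have a divisorial tautological class, which can be computed by a recursion over blowups. We show that in every genus this class is a product of explicit divisor classes. The same formula holds for the vanishing locus of any local system of periods on any linear subvariety, always in homology and, under a rationality assumption, in the Chow group. We also compute the class of every locus defined by a mapping class group invariant system of homogeneous polynomial equations in the periods.
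\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from algebraic geometry: Hurwitz spaces inside strata}
Sending a branched cover $f:X\to\PP^1$ to $df$ places a Hurwitz space inside a stratum of meromorphic differentials, where it is cut out by the vanishing of periods. To do intersection theory with this description one needs the class of its closure in a compactification of the stratum.

Let $\mu=(\mu_1,\dots,\mu_n)$ be integers with sum $2g-2$, where $2g-2+n>0$. We write $B^\circ=\mathcal P(\mu)$ for the projectivized stratum and $B=\cl{\mathcal P}(\mu)$ for the moduli space of multi-scale differentials of \cite{BCGGM}. Let $P$ be the set of marked poles and $Z$ the set of the other marked points. For a partition $\nu$ of the set $Z$ into $|\nu|$ blocks, put
\[
\Exc(\mu,\nu)=\{(X,df)\in B^\circ : f \text{ is constant on every block of }\nu\}.
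\]
If all blocks are singletons, this is the stratum of exact differentials $\Exc(\mu)$. If the blocks are the finite fibers of a ramification profile $\underline\lambda$, it is the stratum $\Exc_{\underline\lambda}$ of $\underline\lambda$-exact differentials of \cite{Ben23}.

Let $\BIC$ be the set of non-horizontal two-level graphs. Each $\Gamma\in\BIC$ gives a boundary divisor $D_\Gamma$, and $\ell_\Gamma$ denotes the least common multiple of its prongs. Put $\xi=c_1(\cO(-1))$. Benirschke \cite[Thm.~1.1]{Ben23} proved that the classes of $\cl\Exc(\mu)$ and $\cl\Exc_{\underline\lambda}$ lie in the subring of $\CH^*(B)$ generated by $\xi$ and the $D_\Gamma$. His proof gives an algorithm, which blows up the excess components of a zero locus and recurses over the boundary strata. He obtained closed formulas for $g\le1$.

\subsection{The product formula}
For a vertex $v$ of $\Gamma\in\BIC$, let $g_v$ be its genus and $p_v$ the number of marked poles on it. Let $\nu_\Gamma$ be the partition of $Z$ with one block for each bottom vertex and one singleton for each point of $Z$ on the top level. Let $\nu\vee\nu_\Gamma$ be the finest common coarsening. We set
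\begin{equation}\label{eq:rank}
r_\Gamma=h^1(\Gamma)+\sum_{v\text{ top}}\bigl(2g_v+\max(p_v-1,0)\bigr)+|\nu_\Gamma|-|\nu\vee\nu_\Gamma|.
\end{equation}
For $\Exc(\mu)$ the last two terms cancel.

\begin{theorem}\label{thm:main}
Suppose $P\ne\emptyset$. Put $r=2g-1+n-|\nu|$ and $E_j=\sum_{r_\Gamma<j}\ell_\Gamma D_\Gamma$. Then $\cl\Exc(\mu,\nu)$ is the zero scheme of a transverse section of a vector bundle of rank $r$ on $B$ with total Chern class $\prod_{j=1}^r(1-\xi-E_j)$. In particular, in every genus,
\[
[\cl\Exc(\mu,\nu)]=(-1)^r\prod_{j=1}^r\Bigl(\xi+\sum_{\Gamma\in\BIC,\ r_\Gamma<j}\ell_\Gamma D_\Gamma\Bigr)\in\CH^r(B).
\]
\end{theorem}

The first formula of this shape is the one for a single residue condition, due to Sauvaget \cite{Sau19} and to Costantini, M\"oller and Zachhuber \cite[Prop.~8.3]{CMZ}. In \cite{Ben23} it is iterated along a complete flag of local systems, which gives product formulas for residue subspaces and in genus zero. The homology of a curve of positive genus carries no natural flag of this kind, and our proof does not use one.

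\subsection{Motivation from Teichm\"uller dynamics: Linear subvarieties}
The product formula is not special to strata or to absolute periods. By a \emph{linear variety} we mean a connected smooth Deligne--Mumford stack $M$ with a finite morphism to $B^\circ$, such that the cone over $M$ maps locally isomorphically onto open subsets of linear subspaces in period coordinates. Examples are the normalizations of affine invariant submanifolds and of all other irreducible algebraic linear subvarieties, and their finite \'etale covers. Let $\cl M$ be the normalization of $B$ in $M$.

Let $\cH$ be the local system with fibers $H_1(X\setminus P,Z;\CC)$. Let $\cN_M\subseteq\cH|_M$ consist of the cycles whose periods vanish identically on $M$. For a local system $\cN_M\subseteq\cV\subseteq\cH|_M$ put
\[
\Ann_M(\cV)=\Bigl\{(X,\omega)\in M:\int_\gamma\omega=0\text{ for all }\gamma\in\cV_{(X,\omega)}\Bigr\},\qquad r=\rank\cV/\cN_M.
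\]
Near $D_\Gamma$, the cycles supported on the bottom level form a local system $W_\Gamma\subseteq\cH$. The number
\begin{equation}\label{eq:rgeneral}
r_\Gamma=r-\rank\,(\cV\cap W_\Gamma)/(\cN_M\cap W_\Gamma)
\end{equation}
is a locally constant function on the preimage of $D_\Gamma$ in $\cl M$. Let $D_\Gamma^{<j}$ be the part of the Cartier divisor $D_\Gamma|_{\cl M}$ on which $r_\Gamma<j$, and put $E_j=\sum_\Gamma\ell_\Gamma D_\Gamma^{<j}$. Finally, the \emph{pure part} of a sub-local system of $\cH$ is the image in $H_1(X;\CC)$ of the absolute cycles it contains.

\begin{theorem}\label{thm:linear}
For every linear variety $M$ and every local system $\cN_M\subseteq\cV\subseteq\cH|_M$,
\[
[\cl{\Ann_M(\cV)}]=(-1)^r\prod_{j=1}^r(\xi+E_j)\cap[\cl M]
\]
in $H_*(\cl M;\QQ)$. If the pure parts of $\cN_M$ and $\cV$ are defined over $\QQ$, the equality holds in $\CH_*(\cl M)$.
\end{theorem}

The globally defined local systems of \cite{Ben23} have pure part $0$ or $H_1(X;\CC)$, so they satisfy the rationality assumption. So does every pair $(M,\cV)$ defined over $\QQ$, for example the exact differentials in a locus of canonical double covers of quadratic differentials. We do not know whether the assumption can be removed in the Chow group. It is used only for the vanishing of Chern classes of certain flat bundles, a problem of the type discussed in \cite{EH17}. On the other hand, it matters that $\cV$ is defined on all of $M$: a single connected component of $\cl\Exc_{\underline\lambda}$ can have a non-tautological class (Proposition~\ref{prop:components}).

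\subsection{Bialgebraic subvarieties}
It is asked in \cite{Ben23} when the bialgebraic subvarieties of strata (see \cite{KL22}) have tautological classes. We treat all those whose equations can be stated without choosing a marking of the surface. Let $\Sigma$ be a reference surface with marked points $P\cup Z$.

\begin{theorem}\label{thm:cones}
Let $C\subseteq H^1(\Sigma\setminus P,Z;\CC)$ be an irreducible closed algebraic cone which is invariant under the pure mapping class group. Let $B_C\subseteq B$ be the closure of the locus of differentials with periods in $C$. Then $[B_C]\in\CH^*(B)$ is a polynomial in $\xi$ and the $D_\Gamma$, given explicitly by \eqref{eq:cones}.
\end{theorem}

This includes arbitrary homogeneous equations among the residues. It also includes covers of $\PP^1$ whose finite branch points satisfy arbitrary algebraic conditions invariant under affine transformations.

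\subsection{Outline}
On the Deligne extension of $\cV$, which is used in \cite{Ben23}, periods over cycles of lower level vanish automatically at the boundary. This is the origin of the excess components. In Section~\ref{sec:local} we change the extension by dividing each cycle by the scale of its level. The rescaled extension of $\cH$ is the logarithmic cotangent bundle of the unprojectivized moduli space. This fact is a form of the Euler sequence of \cite{CMZ}, which was extended to linear subvarieties in \cite{CMS}. It forces the period section to be transverse to the boundary. In Section~\ref{sec:class} we compute the Chern roots of the rescaled extension and prove Theorems~\ref{thm:main} and~\ref{thm:linear}. The model for this computation is the description of toric vector bundles and their Chern classes by filtrations \cite{Kly90,Pay08}. The intersection theory that we need is in the appendix. Theorem~\ref{thm:cones} is proved in Section~\ref{sec:cones}, and Section~\ref{sec:checks} contains examples.

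\section{Preliminaries}

Chow groups have rational coefficients. Analytic coherent sheaves on proper Deligne--Mumford stacks are regarded as algebraic, by GAGA. For a space $Y$ over $B$ we write $Y^\circ$ for the preimage of $B^\circ$, and $\wh Y$ for the complement of the zero section in the pullback of $\cO(-1)$. Thus $\wh B^\circ$ is the unprojectivized stratum. Its universal differential is denoted by $\omega$.

We write $\Habs\subseteq\cH$ for the local system $H_1(X\setminus P;\CC)$, and $\Hres\subseteq\Habs$ for the span of the loops around the poles. Both $\Hres$ and $\cH/\Habs$ are constant.

\subsection{Multi-scale differentials}\label{sec:charts}
We recall what we need from \cite{BCGGM} and \cite[Sec.~3, 5, 6]{CMZ}. The stack $B$ is smooth and proper with normal crossing boundary. Let $x\in\wh B$ have stable curve $X$ and level graph $\Lambda$, with levels $0,\dots,-L$. For $1\le i\le L$ let $\Gamma_i\in\BIC$ be obtained by keeping only the level passage above level $-i$. There is an orbifold chart $U$ centered at $x$, with the following properties. It is a polydisc whose coordinates include $t_1,\dots,t_L$ and one coordinate $q_e$ for each horizontal edge, all pulled back from a chart of $B$.

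\begin{itemize}
\item[(M1)] The boundary is $\{\prod t_i\prod q_e=0\}$. The $\Gamma_i$ are distinct, $D_{\Gamma_i}=\{t_i=0\}$, and no other $D_\Gamma$ meets $U$.
\item[(M2)] Near the node $e$ the universal curve is $\{uv=f_e\}$. Here $f_e=q_e$ if $e$ is horizontal, and $f_e$ is a monomial in the $t_i$ otherwise.
\item[(M3)] Put $T_0=1$ and $T_i=\prod_{k\le i}t_k^{\ell_{\Gamma_k}}$. Near the subcurve of levels $\le-i$, away from the marked poles and from the nodes joining it to higher levels, $T_i^{-1}\omega$ is a holomorphic section of the relative dualizing sheaf. Over $U_\Lambda=\{t=q=0\}$ its restriction to level $-i$ is the twisted differential $\omega_{-i}$. This differential has simple poles at horizontal nodes and poles at the lower ends of vertical nodes, and it is holomorphic at the upper ends.
\item[(M4)] The map $(\omega_0,[\omega_{-1}],\dots,[\omega_{-L}])$ from $U_\Lambda$ to the product of the strata of the levels, the lower ones projectivized, is an immersion.
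\end{itemize}

For a vertex $v$, let $P_v$ be the set of poles on the normalized component $X_v$, and $Z_v$ the set of its other special points. The set $Z_v$ is not empty, since otherwise $2g_v-2\le-|P_v|$, contradicting stability. Hence \emph{from every vertex one can reach a point of $Z$ by descending along vertical edges}. The periods over $H_1(X_v\setminus P_v,Z_v)$ are local coordinates on the stratum of $v$. They do not all vanish, because rescaling acts locally freely on that stratum.

\subsection{Deligne extensions}
Let $\cL$ be a local system with unipotent local monodromy on the complement of a normal crossing divisor $\{z_1\cdots z_k=0\}$. Let $N_a$ be the logarithm of the monodromy around $z_a=0$. The Deligne extension $\cl\cL$ is generated by the single-valued sections $\exp(-\sum_a\zeta_aN_a)\gamma$, where $\gamma$ is flat and $\zeta_a=\log z_a/2\pi\sqrt{-1}$. The functor $\cL\mapsto\cl\cL$ is exact and commutes with pullback.

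\begin{theorem}[Esnault--Viehweg]\label{thm:EV}
Let $Y$ be a smooth projective variety, $D$ a simple normal crossing divisor, and $\cL$ a local system on $Y\setminus D$ with unipotent local monodromy.
\begin{enumerate}
\item The Chern classes of $\cl\cL$ of positive degree vanish in $H^*(Y;\QQ)$.
\item They vanish in $\CH^*(Y)$ if $\cL$ has finite monodromy, or if $\cL$ is a sub-local system, defined over $\QQ$, of the first homology of a family of smooth projective, possibly disconnected, curves.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \cite[App.~B]{EV86}, as the residues are nilpotent. If the monodromy is finite, then $\cL$ extends to $Y$ and becomes trivial on a finite \'etale cover. For polarized variations of Hodge structure of weight one with unipotent local monodromy, the vanishing in $\CH^*(Y)$ is the main theorem of \cite{EV02}. By \cite[4.2.6--4.2.8]{Del71}, the rational local system underlying a polarized variation is semisimple, and its isotypic components are subvariations. So in the last case $\cL$ is a sum of local systems $\mathcal S$ such that \cite{EV02} applies to $\mathcal S^{\oplus m}$ for some $m\ge1$. Hence $\ch(\cl{\mathcal S})=\rank\mathcal S$.
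\end{proof}

\section{Local systems near the boundary}\label{sec:local}

\subsection{The level filtration}
Take a chart $U$ as in Section~\ref{sec:charts} and a smooth fiber $\Sigma$. Let $\sigma_e\subset\Sigma$ be the vanishing cycle $\{|u|=\epsilon\}$. We normalize signs so that a path crossing the neck from the $u$-side to the $v$-side has $\langle\gamma,\sigma_e\rangle=1$. The operators $\gamma\mapsto\langle\gamma,\sigma_e\rangle\sigma_e$ have pairwise products zero. By the Picard--Lefschetz formula, $\cl\cH$ is generated by the sections
\[
\wh\gamma=\gamma-\frac1{2\pi\sqrt{-1}}\sum_e\langle\gamma,\sigma_e\rangle\log f_e\cdot\sigma_e .
\]
Let $\Sigma_i\subseteq\Sigma$ be the subsurface corresponding to the levels $\le-i$. Let $W_i$ be the image of $H_1(\Sigma_i\setminus P,Z\cap\Sigma_i;\CC)$ in $\cH$. If $\gamma\in W_i$ and $\langle\gamma,\sigma_e\rangle\neq0$, then both ends of $e$ have level $\le-i$, so $\sigma_e\in W_i$. Therefore
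\[
\cH=W_0\supseteq W_1\supseteq\dots\supseteq W_L
\]
are local systems on $U^\circ$. The subsurface $\Sigma_i$ is the bottom level of $\Gamma_i$. So for each $\Gamma\in\BIC$ these systems glue to a rational local system $W_\Gamma$ on the intersection of $B^\circ$ with a neighborhood of $D_\Gamma$.

\subsection{The rescaled extension}

\begin{definition}
The \emph{rescaled extension} of $\cH$ is the sheaf $\cK$ of meromorphic sections of $\cl\cH$ given in each chart by $\cK=\sum_{i=0}^LT_i^{-1}\,\cl W_i$.
\end{definition}

Where $t_i\ne0$, the $i$-th summand is contained in the preceding one. So the local definitions glue to a sheaf on $B$. It is a vector bundle: if we choose a basis adapted to the filtration and let $i(\gamma)$ be the largest $i$ with $\gamma\in W_i$, the sections $T_{i(\gamma)}^{-1}\wh\gamma$ form a frame.

On $\wh B^\circ$ define $\cO$-linear maps $s$ and $\Phi$ by setting
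\[
s(\gamma)=\int_\gamma\omega,\qquad\Phi(\gamma)=d\int_\gamma\omega
\]
for flat sections $\gamma$ of $\cH$. If $\nabla$ is the flat connection, then for every section $k$
\begin{equation}\label{eq:Phi}
\Phi(k)=d(s(k))-s(\nabla k).
\end{equation}
The next statement reformulates \cite[Thm.~1.4]{CMZ}. We include a proof, which uses the log periods of \cite{Ben22}.

\begin{proposition}\label{prop:cotangent}
The connection $\nabla$ has logarithmic poles on $\cK$. On $\wh B$, the map $s$ extends to $\cK\to\cO$, and $\Phi$ extends to an isomorphism $\cK\to\Omega^1_{\wh B}(\log\partial\wh B)$.
\end{proposition}

\begin{proof}
Let $\gamma\in W_i$ and $k=T_i^{-1}\wh\gamma$. The first claim follows from
\[
\nabla k=-d\log T_i\otimes k-\frac1{2\pi\sqrt{-1}}\sum_e\langle\gamma,\sigma_e\rangle\,d\log f_e\otimes T_i^{-1}\wh\sigma_e .
\]
Represent $\gamma$ by paths in $\Sigma_i\setminus P$. Outside the necks, the integral of $T_i^{-1}\omega$ along these paths is holomorphic on $U$ by (M3). In a neck $e$ inside $\Sigma_i$ we have
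\[
T_i^{-1}\omega=\Bigl(\rho_e+\sum_{m\ge1}(b_mu^m+c_mv^m)\Bigr)\frac{du}u
\]
with coefficients holomorphic on $U$. The integral from $u=\epsilon$ to $v=\epsilon$ is
\begin{equation}\label{eq:neck}
\rho_e\log(f_e/\epsilon^2)+\sum_{m\ge1}\frac{b_m+c_m}m\bigl((f_e/\epsilon)^m-\epsilon^m\bigr).
\end{equation}
Hence $T_i^{-1}\int_\gamma\omega=a_\gamma+\sum_e\langle\gamma,\sigma_e\rangle\rho_e\log f_e$ with $a_\gamma$ holomorphic on $U$. It follows that
\begin{equation}\label{eq:Philocal}
s(k)=a_\gamma,\qquad\Phi(k)=da_\gamma+a_\gamma\,d\log T_i+\sum_e\langle\gamma,\sigma_e\rangle\rho_e\,d\log f_e .
\end{equation}
So $s$ and $\Phi$ extend.

Over $U_\Lambda$ the form $T_i^{-1}\omega$ is zero on the levels below $-i$. Thus $\rho_e$ vanishes on $U_\Lambda$ unless $e$ is horizontal of level $-i$, and in that case $\rho_e(x)\ne0$. Let $v$ be a vertex of level $-i$ and $\alpha\in H_1(X_v\setminus P_v,Z_v)$. Continue $\alpha$ from its endpoints along descending vertical edges until it ends in $Z$. This gives a class $\gamma\in W_i$ which crosses no horizontal neck, and by \eqref{eq:neck} we have $a_\gamma=\int_\alpha\omega_{-i}$ on $U_\Lambda$.

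The source and the target of $\Phi$ have the same rank. So it suffices to show that a logarithmic tangent vector
\[
w=w_0+\sum_i\beta_i\,t_i\partial_{t_i}+\sum_e\beta_e\,q_e\partial_{q_e},\qquad w_0\in T_xU_\Lambda,
\]
which is killed by the image of $\Phi$ is zero. Put $\theta_i=(d\log T_i)(w)$, so that $\theta_0=0$. For the classes just constructed, \eqref{eq:Philocal} gives
\[
w_0\Bigl(\int_\alpha\omega_{-i}\Bigr)=-\theta_i\int_\alpha\omega_{-i}.
\]
Thus to first order $w_0$ fixes $\omega_0$ and only rescales each lower level. By (M4), $w_0=0$. Every level has a non-zero period, so all $\theta_i$ vanish, and hence so do all $\beta_i$. Finally, let $e$ be a horizontal edge of level $-i$. Take a path crossing $\sigma_e$ once, and continue it at both ends along descending vertical edges to $Z$. For this element of $W_i$, formula \eqref{eq:Philocal} gives $\rho_e(x)\beta_e=0$. So $\beta_e=0$.
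\end{proof}

Since $s$ is linear in $\omega$, it descends to a map $\cK\otimes\cO(-1)\to\cO$ on $B$.

\subsection{Sub-local systems}
Let $Y$ be a normal complex space over $B$ in which $Y^\circ$ is dense. Let $\cN\subseteq\cV\subseteq\cH|_{Y^\circ}$ be local systems, and put $r=\rank\cV/\cN$. Points of $Y$ have arbitrarily small neighborhoods $Q$ with $Q^\circ$ connected. So \eqref{eq:rgeneral}, with $\cN$ in place of $\cN_M$, defines locally constant functions $r_\Gamma$ and Cartier divisors $E_1\le\dots\le E_r$ on $Y$.

\begin{lemma}\label{lem:frames}
The local systems $\cN\subseteq\cV$ extend uniquely to subbundles $\cl\cN\subseteq\cl\cV\subseteq\cl\cH|_Y$ and $\cK_\cN\subseteq\cK_\cV\subseteq\cK|_Y$. Locally on $Y$ there is a frame $e_1,\dots,e_r$ of $\cl\cV/\cl\cN$ such that
\[
\cK_\cV/\cK_\cN=\bigoplus_{j=1}^r\cO(E_j)\,e_j,
\]
and such that near a point over $D_\Gamma$ the $e_j$ with $j>r_\Gamma$ span $(\cV\cap W_\Gamma)/(\cN\cap W_\Gamma)$ on $Y^\circ$.
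\end{lemma}

\begin{proof}
Uniqueness holds because $Y^\circ$ is dense, so we can work locally. Let $Q\subseteq Y$ be a connected neighborhood of a point, mapping to a chart centered at the image of that point. Let $z_1,\dots,z_k$ be the boundary coordinates, and let $\Pi\subseteq\ZZ^k$ be the group of winding vectors of loops in $Q^\circ$. For $c\in\CC^k$ put $N(c)=\sum c_aN_a$. Then $N(c)N(c')=0$, and a loop with winding vector $c$ acts by $1+N(c)$. Hence
\begin{equation}\label{eq:invariant}
N(c)\text{ preserves $\cN$ and $\cV$ for all }c\in\Pi\otimes\CC .
\end{equation}
If $m\in\ZZ^k$ is orthogonal to $\Pi$, then $\log z^m$ is single-valued on $Q^\circ$. So the meromorphic function $z^m$ has order zero along every divisor of $Q$. By normality it is a unit, and $\log z^m$ is holomorphic on $Q$. Choose a linear projection $p:\CC^k\to\Pi\otimes\CC$. We have shown that $\zeta-p\zeta$ is holomorphic on $Q$. Therefore
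\[
\gamma\longmapsto(1-N(p\zeta))\,\gamma=(1+N(\zeta-p\zeta))\,\wh\gamma
\]
is a trivialization of $\cl\cH|_Q$. In this trivialization the $\cl W_i$ are constant, and by \eqref{eq:invariant} so are $\cN$ and $\cV$.

Two flags in a vector space have a common adapted basis. Choose one for $\cN\subseteq\cV$ and $W_\bullet$. It gives a frame of $\cl\cH|_Q$, and after dividing each vector $\gamma$ by $T_{i(\gamma)}$ it gives a frame of $\cK|_Q$. Subsets of these frames span the required subbundles. Let $e_1,\dots,e_r$ be the basis vectors lying in $\cV$ but not in $\cN$, ordered so that $i(e_j)$ is non-decreasing. Then $r_{\Gamma_i}<j$ if and only if $i\le i(e_j)$. So $E_j$ is the divisor of $T_{i(e_j)}$, and the lemma follows.
\end{proof}

By uniqueness these subbundles commute with pullback. If $Y$ is smooth with normal crossing boundary, then $\cl\cV$ is the Deligne extension.

\begin{lemma}\label{lem:transverse}
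Let $U'$ be an open subset of a chart of $\wh B$, or of a smooth toric modification of such a chart. Let $\cV\subseteq\cH$ be a local system of rank $m$ on $(U')^\circ$. Then the zero scheme of $s|_{\cK_\cV}$ is empty or smooth of codimension $m$, and it is transverse to all boundary strata of $U'$.
\end{lemma}

\begin{proof}
The logarithmic cotangent bundle of a toric modification is the pullback of that of the chart. So Proposition~\ref{prop:cotangent} holds on $U'$. Let $k_1,\dots,k_m$ be a frame of $\cK_\cV$ and put $s_j=s(k_j)$. The connection preserves $\cK_\cV$, so $\nabla k_j=\sum_l\theta_{jl}k_l$ with logarithmic forms $\theta_{jl}$. By \eqref{eq:Phi}, at a common zero of the $s_j$ we have $ds_j=\Phi(k_j)$ in the logarithmic cotangent space. These vectors are linearly independent, because $\cK_\cV$ is a subbundle of $\cK$. The differentials of the boundary coordinates vanishing at the point map to zero in the logarithmic cotangent space. Hence these coordinates, together with $s_1,\dots,s_m$, are part of a coordinate system.
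\end{proof}

\section{The class of a locus of vanishing periods}\label{sec:class}

In this section we fix a linear variety $M$ and a local system $\cN=\cN_M\subseteq\cV\subseteq\cH|_M$. The map $s$ kills $\cK_\cN$ on $\cl M$. So it defines a section $s_\cV$ of the rank $r$ bundle
\[
\cE=(\cK_\cV/\cK_\cN)^*\otimes\cO(1).
\]

\subsection{The zero locus of the period section}
The space $\cl M$ can be singular at curves with horizontal nodes, where it is locally toric by \cite{BDG}. We deal with this by a toric modification of the ambient chart.

\begin{proposition}\label{prop:zero}
The zero set of $s_\cV$ is $\cl{\Ann_M(\cV)}$, and $[\cl{\Ann_M(\cV)}]=c_r(\cE)\cap[\cl M]$ in $\CH_*(\cl M)$.
\end{proposition}

\begin{proof}
In period coordinates on $M$ the section is given by $r$ independent linear forms. So on $M$ it is transverse and vanishes on $\Ann_M(\cV)$. Every component of the zero set in $\cl M$ has dimension at least $\dim M-r$. By \cite[Prop.~14.1]{Ful98} it thus suffices to show that the zeros in the boundary form a set of dimension less than $\dim M-r$.

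We work on the cone over $\cl M$. Let $Q$ be a connected component of the preimage of a small chart $U$ of $\wh B$, so that $Q\to U$ is finite. Let $\Pi\subseteq\ZZ^k$ be as in the proof of Lemma~\ref{lem:frames}. Choose a smooth subdivision of $\RR^k_{\ge0}$ in which $(\Pi\otimes\RR)\cap\RR_{\ge0}^k$ is a union of cones, and let $U'\to U$ be the corresponding toric modification. Let $Q'$ be the normalization of the closure of $Q^\circ$ in $Q\times_UU'$. Then $Q'\to Q$ is proper and surjective, so it is enough to bound the dimension on $Q'$. Moreover $Q'\to U'$ is finite.

Let $y\in Q'$ be a boundary point. Its image $x'\in U'$ lies in the stratum of some cone $\tau$. Take a holomorphic disc centered at $y$ which otherwise lies in $Q^\circ$. Its winding vector lies both in $\Pi$ and in the relative interior of $\tau$. Hence $\tau\subseteq\Pi\otimes\RR$. The local monodromy of $\cH$ at $x'$ is generated by the operators $1+N(c)$, where $c$ runs over the generators of $\tau$. By \eqref{eq:invariant} it preserves the fiber of $\cV$ at a point near $y$. So near $y$ the system $\cV$ is the pullback of a local system $\cV'\subseteq\cH$ defined on $(U')^\circ$ near $x'$.

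The zero set of $s_\cV$ near $y$ is therefore the preimage of the zero set of $s|_{\cK_{\cV'}}$. By Lemma~\ref{lem:transverse} and finiteness, its boundary part has dimension at most
\[
\rank\cH-\rank\cV-1=\dim\wh M-r-1.\qedhere
\]
\end{proof}

\subsection{Chern roots}
Choose a connected smooth projective variety $Y$ with a generically finite surjection $Y\to\cl M$ such that $D=Y\setminus Y^\circ$ has simple normal crossings. It exists by \cite[Prop.~2.6]{Vis89}, Chow's lemma and resolution of singularities.

\begin{lemma}\label{lem:vanishing}
Let $\cU\subseteq\cH|_{Y^\circ}$ be a local system. The Chern classes of positive degree of the following bundles vanish in rational cohomology:
\begin{enumerate}
\item the bundle $\cl\cU$ on $Y$;
\item the bundle $\cl{\cU\cap W_\Gamma}|_\Delta$, for every component $\Delta$ of $D$ mapping to $D_\Gamma$.
\end{enumerate}
If the pure part of $\cU$ is defined over $\QQ$, they vanish in the Chow ring.
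\end{lemma}

\begin{proof}
The filtration $\Hres\subseteq\Habs\subseteq\cH$ induces a filtration of $\cU$. Its graded pieces are the pure part and two constant systems. So (1) follows from Theorem~\ref{thm:EV}.

For (2) we work on the complement of $D$ in a small neighborhood of $\Delta$. Let $e$ run over the nodes which persist along $\Delta$, and consider the rational filtration
\[
0\subseteq\Hres\subseteq\Hres+\sum_e\CC\sigma_e\subseteq\{\gamma\in\Habs:\langle\gamma,\sigma_e\rangle=0\text{ for all }e\}\subseteq\Habs\subseteq\cH .
\]
Let $\Delta'\subseteq\Delta$ be the complement of the other components of $D$. On $Y$ every $f_e$ is a unit times a monomial in local equations of $D$, so the dual graph is locally constant on $\Delta'$. The five graded pieces extend as local systems across $\Delta'$. On $\Delta'$ the first and the last are constant. The second and the fourth are the first cohomology and homology of the dual graph, and have finite monodromy. The third is the first homology of the normalization of the curve.

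Give any sub-local system $\cL\subseteq\cH$ near $\Delta$ the induced filtration. By exactness, $\cl\cL|_\Delta$ is an iterated extension of Deligne extensions, from $\Delta'$ to $\Delta$, of sub-local systems of these five pieces. By Theorem~\ref{thm:EV}, the Chern classes of $\cl\cL|_\Delta$ vanish in cohomology, and they vanish in $\CH^*(\Delta)$ if $\cL$ is defined over $\QQ$. Taking $\cL=\cU\cap W_\Gamma$ proves the statement in cohomology.

If the pure part of $\cU$ is rational, then so are $\cU'=(\cU\cap\Habs)+\Hres$ and $\cU'\cap W_\Gamma$. Both $\cU\cap W_\Gamma$ and $\cU'\cap W_\Gamma$ contain $\cU\cap\Habs\cap W_\Gamma$ with constant quotient. So their Deligne extensions have the same Chern classes on $\Delta$, and these vanish in $\CH^*(\Delta)$.
\end{proof}

\begin{proposition}\label{prop:roots}
We have $c(\cK_\cV/\cK_\cN)=\prod_{j=1}^r(1+E_j)$ in $H^*(Y;\QQ)$. If the pure parts of $\cN$ and $\cV$ are defined over $\QQ$, this holds in $\CH^*(Y)$.
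\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:appendix} to $\cF=\cl\cV/\cl\cN$ and $\cG=\cK_\cV/\cK_\cN$, with the frames of Lemma~\ref{lem:frames}. Put $E_0=0$. By the definition of the $E_j$, a component $\Delta$ of $E_{a+1}-E_a$ maps to some $D_\Gamma$ with $r_\Gamma=a$ along $\Delta$. So the subbundle of $\cF|_\Delta$ spanned by $e_{a+1},\dots,e_r$ is
\[
\bigl(\cl{\cV\cap W_\Gamma}\,/\,\cl{\cN\cap W_\Gamma}\bigr)|_\Delta .
\]
This bundle and $\cF$ have vanishing Chern classes by Lemma~\ref{lem:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Proposition~\ref{prop:roots}, the pullback of $\cE$ to $Y$ has Chern roots $-\xi-E_j$. Push its top Chern class forward to $\cl M$, divide by the degree of $Y\to\cl M$, and apply Proposition~\ref{prop:zero}.
\end{proof}

\subsection{Strata of exact differentials}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
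Let $R_\nu\subseteq\CC^Z$ be the space of vectors whose sum over each block of $\nu$ is zero. Let $\cV\subseteq\cH$ be its preimage under the boundary map $\partial:\cH\to\CC^Z$. Then $\cV$ has rank $r$, its pure part is $H_1(X;\CC)$, and its periods vanish exactly on $\Exc(\mu,\nu)$. We apply the above to each connected component $M$ of $B^\circ$, with $\cN=0$. By Lemma~\ref{lem:transverse}, the section $s_\cV$ is transverse and its zero scheme is $\cl\Exc(\mu,\nu)$. In particular we recover the smoothness of this closure, which is due to \cite{BDG}. Here $\cl M$ is smooth, so $\CH^*(\cl M)\to\CH^*(Y)$ is injective, and Proposition~\ref{prop:roots} gives $c(\cE)=\prod_j(1-\xi-E_j)$.

It remains to show that $\cV\cap W_\Gamma$ has codimension \eqref{eq:rank} in $\cV$. Let $\Sigma_1$ be the bottom subsurface and $b$ the number of its components. The space $\Habs\cap W_\Gamma$ is the image of $H_1(\Sigma_1\setminus P)$. By the long exact sequence of the pair, its codimension in $\Habs$ is
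\[
\dim H_1(\Sigma\setminus P,\Sigma_1\setminus P)-(b-1).
\]
By excision, a top vertex $v$ with $d_v$ edges contributes $2g_v+\max(p_v-1,0)+d_v-1$ to the first term. Since $\sum_{v\text{ top}}(d_v-1)-(b-1)=h^1(\Gamma)$, we obtain the first two terms of \eqref{eq:rank}. Next, $\partial W_\Gamma=R_{\nu_\Gamma}$, so $\partial(\cV\cap W_\Gamma)=R_\nu\cap R_{\nu_\Gamma}$. As $R_\nu+R_{\nu_\Gamma}=R_{\nu\vee\nu_\Gamma}$, the codimension of this intersection in $\cV/\Habs=R_\nu$ is $|\nu_\Gamma|-|\nu\vee\nu_\Gamma|$. The two codimensions add up to \eqref{eq:rank}.
\end{proof}

\section{Nonlinear equations among periods}\label{sec:cones}

\subsection{Invariant cones}

\begin{lemma}\label{lem:classification}
Let $C$ be as in Theorem~\ref{thm:cones}. Then $C$ is the preimage of a cone in $\Hres^*$, or $C\subseteq(\cH/\Habs)^*$.
\end{lemma}

\begin{proof}
For $\alpha\in H_1(\Sigma\setminus(P\cup Z))$ put $\alpha^\vee=\langle\,\cdot\,,\alpha\rangle$. By Poincar\'e--Lefschetz duality these classes span the annihilator $\Hres^\perp$. Let $\phi$ be a smooth point of $C$. The powers of the Dehn twist about a simple closed curve $\alpha$ send $\phi$ to $\phi+m\phi(\alpha)\alpha^\vee$, $m\in\ZZ$. Since $C$ is algebraic, $\phi(\alpha)\alpha^\vee\in T_\phi C$. A standard basis of $H_1(\Sigma\setminus(P\cup Z))$ consists of simple closed curves, and for any two of them one of the classes $\alpha\pm\beta$ is again represented by a simple closed curve. By polarization and bilinearity,
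\[
\phi(\alpha)\beta^\vee+\phi(\beta)\alpha^\vee\in T_\phi C\qquad\text{for all }\alpha,\beta .
\]
If $C\not\subseteq(\cH/\Habs)^*$, then for general $\phi$ some $\phi(\alpha)$ is non-zero. So $T_\phi C$ contains $\alpha^\vee$, and then every $\beta^\vee$. Hence $C$ is invariant under translation by $\Hres^\perp$.
\end{proof}

In the first case put $A=B$, $V=\Hres$ and $V_\Gamma=\Hres\cap W_\Gamma$. In the second case put $A=\cl\Exc(\mu)$ and $V=\cH/\Habs$, and let $V_\Gamma$ be the image of $W_\Gamma$. (If $P=\emptyset$, then $A$ is empty in the second case.) In both cases $V$ is a fixed vector space, and we now regard $C$ as a cone in $V^*$. The subspace $V_\Gamma$ depends only on $\Gamma$. Indeed, $\Gamma$ determines the bottom subsurface up to the pure mapping class group, and this group acts trivially on $V$. In this section $r=\dim V$ and $r_\Gamma=\dim V/V_\Gamma$.

\subsection{The formula}
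A \emph{profile} is a subset $I\subseteq\BIC$, possibly empty, with $\bigcap_{\Gamma\in I}D_\Gamma\ne\emptyset$. The subspaces $V_\Gamma$ with $\Gamma\in I$ are nested. So there is a basis $v_1,\dots,v_r$ of $V$ such that each of them is spanned by the $v_j$ with $j>r_\Gamma$. Give $\Af^I\times\Af^r$ coordinates $t_\Gamma$, $y_j$, put
\[
\tau_j(t)=\prod_{\Gamma\in I,\ r_\Gamma<j}t_\Gamma^{\ell_\Gamma},
\]
and let $C_I$ be the closure of $\{(t,y)\in\Gm^I\times\Af^r:\sum_j\tau_j(t)y_jv_j^*\in C\}$. This variety is homogeneous for the multigrading
\[
\deg t_\Gamma=\delta_\Gamma,\qquad\deg y_j=h-\sum_{\Gamma\in I,\ r_\Gamma<j}\ell_\Gamma\delta_\Gamma ,
\]
where $h$ and the $\delta_\Gamma$ are independent variables. Let $m_I(h,\delta)$ be its multidegree, that is, its torus-equivariant class. It can be read off from a Gr\"obner basis of the ideal of $C_I$, see \cite[Ch.~8]{MS05}. Let $m_I^\circ$ be the sum of those terms of $m_I$ which are divisible by $\prod_{\Gamma\in I}\delta_\Gamma$. We will show that
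\begin{equation}\label{eq:cones}
[B_C]=[A]\cdot\sum_{I\text{ profile}}m_I^\circ\bigl(-\xi,(D_\Gamma)_{\Gamma\in I}\bigr)\in\CH^*(B).
\end{equation}
Here $[A]$ is $1$, or $0$, or the product in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
We write $B_C$ as a smooth pullback from a toric vector bundle. Let $S\subseteq\Af^{\BIC}$ be the union of the open sets $S_I=\Af^I\times\Gm^{\BIC\setminus I}$ over all profiles. The modules generated on $S_I$ by the $\tau_j^{-1}v_j$ glue to a locally free sheaf on $S$, just as in the definition of $\cK$. Let $\mathbb X$ be the total space of its dual. Over $S_I$ it has fiber coordinates $y_j$, and over $S_\emptyset$ it is $S_\emptyset\times V^*$. The torus $\mathbb T=\Gm\times\Gm^{\BIC}$ acts on $\mathbb X$, with the first factor scaling $V^*$. Let $\cl C\subseteq\mathbb X$ be the closure of $S_\emptyset\times C$.

By homotopy invariance and excision for equivariant Chow groups \cite{EG98}, $\CH^*_{\mathbb T}(\mathbb X)$ is the quotient of $\QQ[h,\delta_\Gamma]$ by the monomials whose support in $\BIC$ is not a profile. This is the ring of piecewise polynomials of \cite{Bri97}. Restriction to $S_I$ sets $\delta_\Gamma=0$ for $\Gamma\notin I$, and it sends $[\cl C]$ to $m_I$. Comparing coefficients gives $[\cl C]=\sum_Im_I^\circ$.

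Let $\widetilde A\to\wh A$ be the torsor of trivializations of the line bundles $\cO(D_\Gamma)$. It is a $\mathbb T$-torsor over $A$. The canonical sections of the $\cO(D_\Gamma)$ define a map $\widetilde A\to S$. Under this map our locally free sheaf pulls back to $\cK_{\Hres}$ in the first case and to $\cK/\cK_{\Habs}$ in the second. So $s$ lifts it to an equivariant map $\Psi:\widetilde A\to\mathbb X$, with $\Psi^*h=-\xi$ and $\Psi^*\delta_\Gamma=D_\Gamma$.

We claim that $\Psi$ is smooth. Take a chart at $x\in\wh A$ and put $I=\{\Gamma_1,\dots,\Gamma_L\}$. Let $c_\Gamma$ be the fiber coordinates of $\widetilde A\to\wh A$. Put $k_j=\tau_j(t_1,\dots,t_L)^{-1}v_j$ and $s_j=s(k_j)$. Then $\Psi$ is given by
\[
t_{\Gamma_i}=c_{\Gamma_i}t_i,\qquad t_\Gamma=c_\Gamma\quad(\Gamma\notin I),\qquad y_j=s_j/\tau_j(c).
\]
By Lemma~\ref{lem:transverse}, $\wh A$ is smooth and the $t_i$ are part of a coordinate system on it. So $\widetilde A\to S$ is a submersion. Moreover the forms
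\[
\Phi(k_j)=ds_j+s_j\,d\log\tau_j(t_1,\dots,t_L)
\]
are linearly independent in the logarithmic cotangent space of $\wh A$ at $x$. In the first case this is Proposition~\ref{prop:cotangent}. In the second case we use in addition that $\Phi$ identifies $\cK_{\Habs}$ with the conormal bundle of $\wh A$, by the proof of Lemma~\ref{lem:transverse}. Now let $w$ be a logarithmic tangent vector to $\wh A$ at $x$, and put $\beta_i=(d\log t_i)(w)$. The tangent vector $w-\sum_i\beta_ic_{\Gamma_i}\partial/\partial c_{\Gamma_i}$ kills every $t_\Gamma$ and sends $y_j$ to $\Phi(k_j)(w)/\tau_j(c)$. So the image of $d\Psi$ contains all vectors tangent to the fibers of $\mathbb X\to S$. This proves the claim.

It follows that $\Psi^{-1}(\cl C)$ is reduced and is the closure of $\Psi^{-1}(S_\emptyset\times C)$. So it is the preimage of $B_C$ in $\widetilde A$. Therefore $[B_C]=\Psi^*[\cl C]$ in $\CH^*_{\mathbb T}(\widetilde A)=\CH^*(A)$. Pushing forward to $B$ gives \eqref{eq:cones}.
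\end{proof}

For example, let $C\subseteq V^*$ be a hypersurface of degree $d$ with multiplicity $n_\Gamma$ along $V_\Gamma^\perp$. Then \eqref{eq:cones} reads $[B_C]=-[A]\cdot(d\,\xi+\sum_\Gamma n_\Gamma\ell_\Gamma D_\Gamma)$.

\section{Examples and crosschecks}\label{sec:checks}

\subsection*{Genus one}
Let $\mu=(a,b,-d)$ with $a,b\ge2$ and $d=a+b$. Then $B$ is a surface, and Theorem~\ref{thm:main} gives $[\cl\Exc(\mu)]=(\xi+E_1)(\xi+E_2)$. There are two graphs with $r_\Gamma=0$. They have an elliptic bottom vertex of type $(a,-a)$ or $(b,-b)$. The graphs with $r_\Gamma=1$ consist of two rational vertices joined by two edges. Those with both zeros on the bottom do not contribute, and the others have prongs $(k,a-k)$ or $(k,b-k)$. Using \cite[Thm.~1.6, Prop.~8.2]{CMZ} and the $\psi$-integrals of \cite{BSSZ} one finds
\begin{gather*}
\int_B\xi^2=\frac{(d-1)^2(a^2+b^2-1)-1}{24},\qquad\int_BE_1E_2=\frac{(a^2-1)^2+(b^2-1)^2}{24},\\
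\int_B\xi(E_1+E_2)=-(d-1)\,\frac{a^3-a+b^3-b}{12}.
\end{gather*}
The sum is $\frac13\binom a2\binom b2$.

This agrees with a direct count of covers. A point of $\Exc(\mu)$ corresponds to an $(a+1)$-cycle and a $(b+1)$-cycle in $S_{d-1}$ whose product is a $(d-1)$-cycle. This means that the two cycles share exactly three letters and visit them in the same cyclic order. The three letters cut the cycles into arcs in $\binom a2\binom b2$ ways, and we divide by their cyclic rotations.

\subsection*{The cotangent bundle}
Proposition~\ref{prop:cotangent} gives an exact sequence
\[
0\to\Omega^1_B(\log\partial B)\to\cK\otimes\cO(-1)\to\cO\to0 .
\]
For $\cV=\cH$, the number $r_\Gamma$ is the dimension $N_\Gamma^\top$ of the unprojectivized top level stratum. With $N=\dim\wh B$, Proposition~\ref{prop:roots} therefore yields
\[
c\bigl(\Omega^1_B(\log\partial B)\bigr)=\prod_{j=1}^N\Bigl(1+\xi+\sum_{N_\Gamma^\top<j}\ell_\Gamma D_\Gamma\Bigr)\in\CH^*(B).
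\]
The part of degree one is $N\xi+\sum_\Gamma(N-N_\Gamma^\top)\ell_\Gamma D_\Gamma$, in agreement with \cite[Thm.~1.1]{CMZ}.

\subsection*{Connected components}
It is pointed out in \cite{Ben23} that bielliptic loci give linear subvarieties with non-tautological classes. The same happens inside strata of exact differentials, so Theorem~\ref{thm:main} has no analogue for their individual components.

\begin{proposition}\label{prop:components}
Let $g\ge12$ and $\underline\lambda=\bigl((4),(2,2)^3,(2,1,1)^{2g-3}\bigr)$. Then some connected component of $\cl\Exc_{\underline\lambda}$ has a non-tautological class in $\CH^*(B)$.
\end{proposition}

\begin{proof}
Let $X\to E$ be a general bielliptic cover of genus $g$, and take one of its branch points as the origin of $E$. The composition with $\wp:E\to\PP^1$ has ramification profile $\underline\lambda$. The bielliptic locus is irreducible of dimension $2g-2$, and $\cl\Exc_{\underline\lambda}$ is smooth of the same dimension. So the class of some connected component pushes forward to a positive multiple of the class of the closed bielliptic locus in $\cl{\mathcal M}_g$. The latter class is not tautological for $g\ge12$ by \cite{vZ18}. On the other hand, pushforward along $B\to\cl{\mathcal M}_{g,n}\to\cl{\mathcal M}_g$ preserves tautological classes \cite[Sec.~3]{Ben23}.
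\end{proof}

\appendix
\section{Chern classes of rescaled bundles}

Let $Y$ be a smooth projective variety. Let $0=E_0\le E_1\le\dots\le E_r$ be divisors with smooth irreducible components. Let $\cF\subseteq\cG$ be locally free sheaves of rank $r$. Suppose that, locally in the analytic topology, $\cF$ has a frame $e_1,\dots,e_r$ with $\cG=\bigoplus_j\cO(E_j)e_j$.

\begin{proposition}\label{prop:appendix}
For every component $\Delta$ of $E_{a+1}-E_a$, the sections $e_{a+1},\dots,e_r$ span a subbundle $F_{a,\Delta}\subseteq\cF|_\Delta$ which does not depend on the frame. If the Chern classes of positive degree of $\cF$ and of all $F_{a,\Delta}$ vanish, then
\[
c(\cG)=\prod_{j=1}^r(1+E_j).
\]
This holds both in the Chow ring and in rational cohomology.
\end{proposition}

\begin{proof}
For an effective divisor $E$ put $\cG_E=\cG\cap\cF(E)$. Then $\cG_0=\cF$ and $\cG_{E_r}=\cG$. If $E_a\le E\le E_{a+1}$, then locally
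\[
\cG_E=\bigoplus_{j\le a}\cO(E_j)e_j\oplus\bigoplus_{j>a}\cO(E)e_j .
\]
Suppose that also $E+\Delta\le E_{a+1}$. Then $\cG_{E+\Delta}/\cG_E$ embeds in $\cF(E+\Delta)|_\Delta$ with image $F_{a,\Delta}\otimes\cO(E+\Delta)$. This proves the first claim. By Grothendieck--Riemann--Roch for $\Delta\subseteq Y$ and the hypothesis, the Chern character of this sheaf on $Y$ does not change if we replace $F_{a,\Delta}$ by $\cO_\Delta^{\oplus(r-a)}$. Hence
\[
\ch(\cG_{E+\Delta})-\ch(\cG_E)=(r-a)\bigl(\exp(E+\Delta)-\exp(E)\bigr).
\]
Passing from $E_0$ to $E_r$ one prime divisor at a time, we get
\[
\ch(\cG)=r+\sum_{a=0}^{r-1}(r-a)\bigl(\exp(E_{a+1})-\exp(E_a)\bigr)=\sum_{j=1}^r\exp(E_j).
\]
With rational coefficients the Chern character determines the Chern classes.
\end{proof}

\end{document}
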